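# Convergence of zeta functions of prehomogeneous vector spaces for arbitrary linear algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of zeta functions in several variables of prehomogeneous vector spaces rests on the hypothesis that these functions converge in some tube domain. The hypothesis is known for reductive groups whose singular set is a hypersurface. We prove it for every prehomogeneous vector space of every connected linear algebraic group. We obtain the expected domain of convergence when the component group of the generic stabilizer is nilpotent, and in particular for all solvable groups. We also show that the expected domain in the general case would imply the conjectural upper bound for the average $\ell$-torsion in class groups of imaginary quadratic fields.

## Introduction

Let $(G,\rho,V)$ be a prehomogeneous vector space over $\mathbb Q$, where $G$ is a connected linear algebraic group. Denote the open orbit by $\Omega$ and the singular set by $S=V\setminus\Omega$. Let $P_1,\dots,P_r$ be $\mathbb Q$-irreducible integral polynomials defining the components of $S$ of codimension one. They are relative invariants, with characters $\chi_1,\dots,\chi_r$. Put
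$$\Omega'=\{x\in\Omega(\mathbb Q)\mid G_x^\circ\text{ has no non-trivial character over }\mathbb Q\},$$
and assume that $\Omega'\neq\emptyset$. For a Schwartz–Bruhat function $\Phi$ on $V(\mathbb A)$, the zeta integral is
$$Z(\Phi,s)=\int_{G(\mathbb A)/G(\mathbb Q)}\prod_{i=1}^r|\chi_i(g)|^{s_i}\sum_{x\in\Omega'}\Phi(gx)\,dg, \tag{0.1}$$
where $dg$ is a right Haar measure. The convergence problem asks whether (0.1) converges absolutely when all $\Re s_i$ are large. The expected domain is $\Re s_i>\delta_i$, where $\delta\in\mathbb Q^r$ is given by
$$|\det\rho(g)|\,|\det\mathrm{Ad}(g)|^{-1}=\prod_{i=1}^r|\chi_i(g)|^{\delta_i}. \tag{0.2}$$

M. Sato and Shintani [14] treated convergence as an assumption. F. Sato [11] extended their theory to several variables and to non-reductive groups, again assuming convergence, and in [12] he proved convergence under restrictions on the generic stabilizer. For reductive groups, further cases were obtained by Yukie [19] and Ying [18]. H. Saito [9] then proved convergence for large $\Re s_i$ when $G$ is reductive and $S$ is a hypersurface. Finis and Lapid [3] used reduction theory to obtain an explicit cone of convergence for regular spaces of reductive groups. As far as we know, the problem has remained open in the generality of [11].

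In this paper we remove all conditions on $G$ and $S$. Let $\Pi$ be the component group of a generic stabilizer, and let $N$ be its order. Our results are the following.

- The integral (0.1) converges absolutely for $\Re s_i>\delta_i+N^2/2$ (Theorem 2.2). So do the associated Dirichlet series (Theorem 3.1). For regular spaces this gives a global functional equation with no convergence hypothesis (Theorem 3.2).
- If $\Pi$ is nilpotent, we have convergence in the whole expected domain $\Re s_i>\delta_i$. This covers all spaces with connected generic stabilizer and all spaces of solvable groups (Theorem 2.2).
- For general $\Pi$ we do not reach the expected domain. For a certain family of non-reductive spaces, it would imply $\sum_{0<-D\le T}|\mathrm{Cl}(D)[\ell]|\ll T^{1+\varepsilon}$ for every $\ell\geq 3$ (Proposition 3.3). To our knowledge this estimate is open for every prime $\ell\ge5$.

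We follow Saito's strategy of sorting the rational points by $H^1(\mathbb Q,\Pi)$ and expressing each part through Tamagawa numbers. Two ingredients make it work in general. The first is a mean value inequality for possibly non-unimodular groups, with a constant that is uniform over all forms of the stabilizer. The second is purity of the branch locus, which shows that the components of $S$ of higher codimension cause no ramification.

In §1 we recall the facts on Tamagawa numbers and derive the mean value inequality. In §2 we state the convergence theorem and reduce it to two lemmas. Applications and the example are given in §3. The two lemmas are proved in §4 and §5.

### Notation

We write $\mathbb A$ for the adele ring of $\mathbb Q$, and put $n=\dim V$ and $\Delta=\det\mathrm{Ad}_G$. We fix coordinates on $V$, with volume form $dx$. We abbreviate $\prod|P_i|^{s_i}$ to $|P|^s$ and $\prod|\chi_i|^{s_i}$ to $|\chi|^s$. For a connected group $A$, the Galois module of its geometric characters is $X(A)$. The Artin $L$-function of such a module $X$ is $L(s,X)=\prod_pL_p(s,X)$. The number of prime divisors of $m$ is $\nu(m)$.

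## 1. Tamagawa numbers and a mean value inequality

We first recall two facts on a connected linear algebraic group $A$ of dimension $d$.

Suppose that $A$ is defined over $\mathbb F_p$. By Lang's theorem [7], every homogeneous space of $A$ has a rational point. If the stabilizers are connected, then $A(\mathbb F_p)$ is transitive on the rational points. Together with Steinberg's order formula [17, 11.16], Lang's theorem also gives
$$p^{-d}|A(\mathbb F_p)|=L_p(1,X(A))^{-1}\,\theta,\qquad (1-p^{-2})^d\le\theta\le(1+p^{-2})^d. \tag{1.1}$$

Suppose next that $A$ is defined over $\mathbb Q$ and has no non-trivial character over $\mathbb Q$. It then has a bi-invariant gauge form $\omega_A$, and we give $A(\mathbb A)$ the measure $|\omega_A|_\infty\prod_pL_p(1,X(A))|\omega_A|_p$. Let $\ker^1(\mathbb Q,A)$ be the set of everywhere locally trivial classes in $H^1(\mathbb Q,A)$.

**Theorem 1.1** (Sansuc [10, Théorème 10.1], with Kottwitz [5] and Chernousov [2]). *We have*
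$$\mathrm{vol}\bigl(A(\mathbb A)/A(\mathbb Q)\bigr)=L(1,X(A))\,\frac{|\mathrm{Pic}\,A|}{|\ker^1(\mathbb Q,A)|}.$$

Now let $Y$ be a homogeneous space of $G$ with connected stabilizers and $Y(\mathbb Q)\ne\emptyset$. The Galois module $X_Y=X(G_y)$ does not depend on $y\in Y(\mathbb Q)$. Indeed, let $gy$ be another rational point, with $g\in G(\overline{\mathbb Q})$. Then $g^{-1}\tau(g)\in G_y$ for every Galois automorphism $\tau$, and $G_y$ acts trivially on $X(G_y)$. Hence conjugation by $g$ induces an isomorphism of Galois modules. The same argument applies over any extension of $\mathbb Q$.

Assume that $X_Y$ has no non-zero Galois invariants. Then both $\Delta$ and the determinant of the action on $T_yY$ are trivial on $G_y$. So there is a nowhere vanishing form $\eta$ of top degree on $Y$, unique up to $\mathbb Q^\times$, with $g^*\eta=\Delta(g)\eta$. Let $\omega$ be a right-invariant gauge form on $G$, and put
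$$\lambda_p=L_p(1,X(G)),\qquad dg=|\omega|_\infty\prod_p\lambda_p|\omega|_p,\qquad dy=|\eta|_\infty\prod_p\frac{\lambda_p}{L_p(1,X_Y)}|\eta|_p .$$
These product measures converge by (1.1).

The next lemma is an inequality version of the mean value formulas of Ono [8] and Borovoi–Rudnick [1].

**Lemma 1.2.** *For every measurable function $\varphi\ge0$ on $Y(\mathbb A)$,*
$$\int_{G(\mathbb A)/G(\mathbb Q)}\sum_{y\in Y(\mathbb Q)}\varphi(gy)\,dg\le B\,L(1,X_Y)\int_{Y(\mathbb A)}\varphi\,dy,$$
*where $B$ depends only on the isomorphism class of the stabilizers over $\overline{\mathbb Q}$.*

*Proof.* Let $A=G_y$ with $y\in Y(\mathbb Q)$. By Rosenlicht's lemma, $\overline{\mathbb Q}[A]^\times=\overline{\mathbb Q}^\times\times X(A)$. The Hochschild–Serre spectral sequence and Hilbert's Theorem 90 therefore give an exact sequence
$$0\to H^1(\mathbb Q,X(A))\to\mathrm{Pic}\,A\to\mathrm{Pic}\,A_{\overline{\mathbb Q}}.$$
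The last group is finite. The first is $H^1(\Gamma,X(A))$, where $\Gamma$ is the finite image of the Galois group in $GL(X(A))$. There are only finitely many conjugacy classes of such $\Gamma$. Thus $|\mathrm{Pic}\,A|\le B$, with $B$ as in the statement.

The form $\omega$ and the product of $\eta$ with $\omega_A$ both transform by $\Delta$ under left translation, so they agree up to $\mathbb Q^\times$. By Lang's theorem and Hensel's lemma, $G(\mathbb A)/A(\mathbb A)$ is the open subset $G(\mathbb A)y$ of $Y(\mathbb A)$. By the product formula, its quotient measure is $dy$. Unfolding and applying Theorem 1.1, we find that the left-hand side of the inequality equals
$$L(1,X_Y)\sum_{y\in G(\mathbb Q)\backslash Y(\mathbb Q)}\frac{|\mathrm{Pic}\,G_y|}{|\ker^1(\mathbb Q,G_y)|}\int_{G(\mathbb A)y}\varphi\,dy .$$

Suppose that a $G(\mathbb A)$-orbit contains exactly $M\geq1$ rational orbits. For each rational point $y$ in it, these orbits inject into $\ker^1(\mathbb Q,G_y)$. Each of the $M$ corresponding coefficients is therefore at most $B/M$. Summing over the $G(\mathbb A)$-orbits proves the lemma. ∎

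## 2. Convergence of the zeta integrals

### 2.1. Coverings of the open orbit

Fix $x_0\in\Omega'$, and put $H=G_{x_0}$ and $\Pi=H/H^\circ$. Thus $\Pi$ is a finite $\mathbb Q$-group of order $N$.

If $\chi$ is a character of $G$ over $\mathbb Q$, then $\chi$ is trivial on $H^\circ$ and $\chi^N$ is trivial on $H$. The function $gx_0\mapsto\chi(g)^N$ is a unit on $\Omega$, hence a constant times a monomial in the $P_i$. The $\chi_i$ are multiplicatively independent [13, §4], so they form a basis of $X(G)^{\mathrm{Gal}}\otimes\mathbb Q$. In particular, $\kappa=\det\rho\cdot\Delta^{-1}$ satisfies
$$\kappa^N=\prod_i\chi_i^{N\delta_i},\qquad N\delta_i\in\mathbb Z, \tag{2.1}$$
and this defines the $\delta$ of (0.2).

The map $Y=G/H^\circ\to\Omega$ is a $G$-equivariant right $\Pi$-torsor. We regard each $c\in H^1(\mathbb Q,\Pi)$ as a right $\Pi$-torsor over $\mathbb Q$. Let
$$\pi_c:Y_c\to\Omega$$
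be the étale covering of degree $N$ whose fibre at $x$ consists of the $\Pi$-isomorphisms $c\to Y_x$. The group $G$ acts on $Y_c$, and $Y_c\cong Y$ over any field over which $c$ has a point. For a field $F\supset\mathbb Q$ and $x\in\Omega(F)$, we have
$$x\in\pi_c(Y_c(F))\iff Y_x\cong c\ \text{ over }F. \tag{2.2}$$

The stabilizer of a point of $Y_c$ above $x$ is $G_x^\circ$. Let $\mathcal C$ be the set of $c$ such that $Y_c(\mathbb Q)\ne\emptyset$ and $X_c:=X_{Y_c}$ has no non-zero invariants. Then
$$\Omega'=\bigsqcup_{c\in\mathcal C}\pi_c(Y_c(\mathbb Q)). \tag{2.3}$$

Put $W=\{P_1\cdots P_r\neq0\}$. It is smooth, and $W\setminus\Omega$ has codimension at least two. By purity of the branch locus [16, X, 3.3], $Y\to\Omega$ extends to a $\Pi$-torsor $\overline Y\to W$.

We choose a finite set $\Sigma$ of primes such that all these data have models over $R=\mathbb Z[1/p:p\in\Sigma]$ with the following properties.

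**(M.1)** The group $\Pi$ is finite étale over $R$, the map $\overline Y\to W$ is a $\Pi$-torsor, and $Y\to\Omega$ is its restriction. Here $\Omega$ is the complement in $W$ of the closure of $(W\setminus\Omega)_{\mathbb Q}$.

**(M.2)** The groups $G$ and $H^\circ$ are smooth and affine over $R$, with connected geometric fibres. The torsor $Y\to\Omega$ is $G$-equivariant, and $G\to Y$ is an $H^\circ$-torsor.

**(M.3)** Each of $G$ and $H^\circ$ is an extension of an $R$-torus by a group whose geometric fibres are extensions of a semisimple group by a connected unipotent group.

These properties hold over $\mathbb Q$, so they hold for $\Sigma$ large enough.

Let $m_c$ be the product of the primes outside $\Sigma$ that ramify in the finite étale $\mathbb Q$-scheme $c$.

**Definition 2.1.** We denote by $\alpha(\Pi)$ the infimum of the numbers $a\geq0$ for which
$$\sum_{c\in H^1(\mathbb Q,\Pi)}m_c^{-1-a}<\infty .$$

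### 2.2. The convergence theorem

**Theorem 2.2.** *Let $(G,\rho,V)$ be any prehomogeneous vector space over $\mathbb Q$ with $G$ connected and $\Omega'\ne\emptyset$. For every Schwartz–Bruhat function $\Phi$, the integral $Z(\Phi,s)$ converges absolutely in the domain*
$$\Re s_i>\delta_i+\alpha(\Pi)\qquad(1\le i\le r).$$
*We always have $\alpha(\Pi)\le N^2/2$. If $\Pi(\overline{\mathbb Q})$ is nilpotent, then $\alpha(\Pi)=0$. The latter holds in particular when $G$ is solvable.*

For $c\in\mathcal C$ and $s\in\mathbb R^r$, put
$$Z_c=\int_{G(\mathbb A)/G(\mathbb Q)}|\chi(g)|^s\sum_{x\in\pi_c(Y_c(\mathbb Q))}|\Phi(gx)|\,dg .$$
The theorem follows from the two lemmas below, whose proofs we postpone to §4 and §5.

**Lemma 2.3.** *Let $\sigma>0$ and $s_i\ge\delta_i+\sigma$ for all $i$. There is a constant $C$, independent of $c\in\mathcal C$, such that*
$$Z_c\le C^{1+\nu(m_c)}\,L(1,X_c)\,m_c^{-1-\sigma}.$$

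**Lemma 2.4.**

1. *For every $\varepsilon>0$ and $c\in\mathcal C$, we have $L(1,X_c)\ll_\varepsilon m_c^\varepsilon$.*
2. *The number of $c\in H^1(\mathbb Q,\Pi)$ with $m_c\le T$ is $O(T^{N(N+2)/4})$.*
3. *If $\Pi(\overline{\mathbb Q})$ is nilpotent, the number of $c$ with $m_c=m$ is at most $C^{1+\nu(m)}$, with $C$ independent of $m$.*

*Proof of Theorem 2.2.* We may take $s$ real, with $s_i\geq\delta_i+\sigma$ for some $\sigma>\alpha(\Pi)$. Since $C^{\nu(m)}\ll_\varepsilon m^\varepsilon$, the decomposition (2.3), Lemma 2.3 and Lemma 2.4 (1) give
$$Z(|\Phi|,s)=\sum_{c\in\mathcal C}Z_c\ll_\varepsilon\sum_cm_c^{-1-\sigma+\varepsilon}.$$
This is finite for small $\varepsilon$.

The bound $\alpha(\Pi)\le N^2/2$ follows from Lemma 2.4 (2), since $N(N+2)/4\le 1+N^2/2$. The nilpotent case follows from Lemma 2.4 (3).

Finally, let $G$ be solvable, with unipotent radical $U$. The group $H\cap U$ is connected, since the characteristic is zero, and $H/(H\cap U)$ embeds in a torus. Hence $\Pi$ is abelian. ∎

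**Remark 2.1.** (1) The theorem extends to any number field $k$ by restriction of scalars. The $P_i$ are replaced by their norms, the integral and $\delta$ are unchanged, and $\Pi$ is replaced by $R_{k/\mathbb Q}\Pi$. The last group is nilpotent if $\Pi$ is.

(2) It is conjectured that the number of fields of fixed degree and discriminant $D$ is $O(|D|^\varepsilon)$. By the argument in §5, this would give $\alpha(\Pi)=0$ for every $\Pi$.

## 3. Dirichlet series and functional equations

### 3.1. The Dirichlet series

Let $G^+$ be the identity component of $G(\mathbb R)$, and let $\Omega_1,\dots,\Omega_h$ be its orbits in $\Omega(\mathbb R)$. Let $\Lambda\subset V(\mathbb Q)$ be a lattice stable under an arithmetic subgroup $\Gamma\subset G^+\cap G(\mathbb Q)$.

For $x\in\Omega'$, normalize the Haar measure on $G_x^+=G^+\cap G_x$ so that the quotient of a fixed right Haar measure of $G^+$ is $|P|^{-\delta}dx$. Put $\mu(x)=\mathrm{vol}(G_x^+/\Gamma_x)$. The zeta functions of [11] are
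$$\xi_j(\Lambda;s)=\sum_{x\in\Gamma\backslash(\Lambda\cap\Omega'\cap\Omega_j)}\mu(x)\,|P(x)|^{-s}\qquad(1\le j\le h).$$

**Theorem 3.1.** *The series $\xi_j(\Lambda;s)$ converge absolutely for $\Re s_i>\delta_i+\alpha(\Pi)$.*

*Proof.* Let $s$ be real and let $\Phi_\infty$ be a Gaussian. Unfolding gives
$$\int_{G^+/\Gamma}|\chi(g)|^s\sum_{x\in\Lambda\cap\Omega'}\Phi_\infty(gx)\,dg=\sum_{j=1}^h\xi_j(\Lambda;s)\int_{\Omega_j}|P|^{s-\delta}\Phi_\infty\,dx .$$
Finiteness of the left-hand side depends only on the commensurability class of $\Gamma$. We may therefore take $\Gamma=G(\mathbb Q)\cap(G^+\times K)$, where $K$ is a compact open subgroup of the finite adelic group stabilizing $\Lambda\otimes\widehat{\mathbb Z}$.

Then $(G^+\times K)/\Gamma$ is an open subset of $G(\mathbb A)/G(\mathbb Q)$. So the left-hand side is at most a constant times $Z(\Phi_\infty\otimes1_{\Lambda\otimes\widehat{\mathbb Z}},s)$, which is finite by Theorem 2.2. ∎

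### 3.2. The functional equation

Assume in this subsection that $\Omega'=\Omega(\mathbb Q)$. Assume also that the space is regular, in the sense that $\mathrm{grad}\log f$ is dominant for some relative invariant $f$ over $\mathbb Q$. The dual $(G,\rho^*,V^*)$ is then prehomogeneous, and $\mathrm{grad}\log f$ is an equivariant isomorphism $\Omega\to\Omega^*$ [13, §4]. So the two spaces have the same generic stabilizers.

We mark the data of the dual space by an asterisk, and define $s^*$ by $|\chi^*|^{s^*}=|\chi|^s|\det\rho|^{-1}$. Put
$$\mathcal B=\{s\mid\Re s_i>\delta_i+\alpha(\Pi)\},\qquad\mathcal B^*=\{s\mid\Re s_i^*>\delta_i^*+\alpha(\Pi)\}.$$

**Theorem 3.2.** *Let $\Phi=\Phi_\infty\otimes\Phi_{\mathrm{fin}}$. Suppose that $\Phi_\infty$ vanishes on $S(\mathbb R)$ and that its Fourier transform vanishes on $S^*(\mathbb R)$. Then $Z(\Phi,s)$ and $Z^*(\hat\Phi,s^*)$ extend holomorphically to the convex hull of $\mathcal B\cup\mathcal B^*$, and*
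$$Z(\Phi,s)=Z^*(\hat\Phi,s^*).$$

*Proof.* The singular terms in the Poisson summation formula vanish, so
$$\Theta(g):=\sum_{x\in\Omega(\mathbb Q)}\Phi(gx)=|\det\rho(g)|^{-1}\sum_{x^*\in\Omega^*(\mathbb Q)}\hat\Phi(\rho^*(g)x^*).$$
By Theorem 2.2, applied to both spaces, the integral $\int|\chi(g)|^s\,\Theta(g)\,dg$ converges absolutely on $\mathcal B\cup\mathcal B^*$. By Hölder's inequality it converges absolutely on the convex hull, and it is holomorphic there. It equals $Z(\Phi,s)$ on $\mathcal B$ and $Z^*(\hat\Phi,s^*)$ on $\mathcal B^*$. ∎

When $S^*$ is a hypersurface, one can take $\Phi_\infty=(P_1^*\cdots P_r^*)(\partial)\phi$ with $\phi\in C_c^\infty(\Omega(\mathbb R))$, as in [14] and [11].

### 3.3. A non-reductive example

Let $\ell\ge3$, and let $F_m$ be the space of binary forms of degree $m$, with $GL_2$ acting by substitution. Put
$$V=F_2\oplus F_\ell,\qquad G=F_{\ell-2}\rtimes(GL_2\times GL_1),$$
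with the action
$$(u,g,t)\cdot(q,f)=(gq,\ t\,gf+u\cdot gq).$$
Landesman [6] used such pairs of forms to parametrize torsion in class groups.

Let $P_1=\mathrm{disc}(q)$ and $P_2=\mathrm{Res}(q,f)$. If $P_1P_2\ne0$, we can move $q$ to $z_1z_2$ over $\overline{\mathbb Q}$, and then move $f$ to $z_1^\ell+z_2^\ell$. Thus $\Omega=\{P_1P_2\neq0\}$. The stabilizer of this point is dihedral of order $4\ell$. Writing $d=\det g$, we have
$$\det\rho=d^{3+\ell(\ell+1)/2}\,t^{\ell+1},\qquad\Delta=d^{(\ell-1)(\ell-2)/2}\,t^{\ell-1},$$
$$\chi_1=d^2,\qquad\chi_2=d^{2\ell}t^2 .$$
Hence $\delta=(1,1)$.

**Proposition 3.3.** *If the zeta functions of this space converge for $\Re s_1,\Re s_2>1$, then*
$$\sum_{0<-D\le T}|\mathrm{Cl}(D)[\ell]|\ll_\varepsilon T^{1+\varepsilon},$$
*where $D$ runs through fundamental discriminants.*

*Proof.* Take $\Lambda=V(\mathbb Z)$ and $\Gamma=F_{\ell-2}(\mathbb Z)\rtimes SL_2(\mathbb Z)$. Let $I$ be an ideal of $\mathbb Q(\sqrt D)$ with oriented basis $w_1,w_2$, and suppose that $I^\ell$ is principal. Put
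$$q=\mathrm N(I)^{-1}(w_1z_1+w_2z_2)(\bar w_1z_1+\bar w_2z_2).$$
The monomials $w_1^iw_2^{\ell-i}$ span $I^\ell$ over $\mathbb Z$. So there is an integral form $f$ such that $f(w_2,-w_1)$ generates $I^\ell$. Then $P_1(q,f)=D$ and
$$|P_2(q,f)|=\mathrm N(I)^{-\ell}\,\mathrm N(f(w_2,-w_1))=1 .$$

Different ideal classes give different $\Gamma$-orbits. Moreover $\mu(x)$ is bounded below, because the stabilizers are finite of bounded order. Therefore
$$\sum_j\xi_j(\Lambda;s)\gg\sum_{D<0}|\mathrm{Cl}(D)[\ell]|\,|D|^{-s_1},$$
and we take $s_1=1+\varepsilon$. ∎

## 4. Proof of Lemma 2.3

In this section all implied constants are independent of $c$ and $p$.

The set $\Omega'$ is stable under $\mathbb Q^\times$, but an individual set $\pi_c(Y_c(\mathbb Q))$ need not be. We therefore keep track of denominators. Choose an integer $M\geq1$ and a continuous rapidly decreasing function $\Phi_\infty\ge0$ such that
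$$|\Phi|\le\Phi_\infty\otimes\bigotimes_p\Phi_p,\qquad\Phi_p=1_{M^{-1}V(\mathbb Z_p)}.$$
Let $\Sigma_1$ be the union of $\Sigma$ and the set of prime divisors of $M$.

### 4.1. Reduction to local integrals

Let $\eta$ be the form on $Y_c$ introduced in §1. The unit $u=\pi_c^*dx/\eta$ satisfies $u(gy)=\kappa(g)u(y)$. By (2.1),
$$u^N=a\prod_i(P_i\circ\pi_c)^{N\delta_i}\qquad\text{for some }a\in\mathbb Q^\times .$$
Hence $|\eta|_v=|a|_v^{-1/N}|P\circ\pi_c|_v^{-\delta}\,|\pi_c^*dx|_v$ at every place $v$. The constants $|a|_v^{-1/N}$ have product $1$.

For $x\in\Omega(\mathbb Q)$ and $g\in G(\mathbb A)$, the product formula gives $|\chi(g)|^s=|P(gx)|^s$. Applying Lemma 1.2 to $\varphi=(|P|^s\prod_v\Phi_v)\circ\pi_c$, we obtain
$$Z_c\le B\,L(1,X_c)\,I_\infty\prod_pJ_p, \tag{4.1}$$
where
$$I_v=\int_{Y_c(\mathbb Q_v)}\bigl(|P|_v^{s-\delta}\Phi_v\bigr)\circ\pi_c\ |\pi_c^*dx|_v,\qquad J_p=\frac{\lambda_p}{L_p(1,X_c)}\,I_p .$$
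The constant $B$ does not depend on $c$, since all the stabilizers are isomorphic to $H^\circ$ over $\overline{\mathbb Q}$.

The covering $\pi_c$ has degree $N$, and $s_i>\delta_i$. Thus
$$I_v\le N\int_{V(\mathbb Q_v)}|P|_v^{s-\delta}\Phi_v\,dx<\infty .$$
We also have $\lambda_pL_p(1,X_c)^{-1}\le4^{\dim G}$. It follows that
$$I_\infty\prod_{p\in\Sigma_1}J_p=O(1). \tag{4.2}$$

From now on let $p\notin\Sigma_1$. We divide $V(\mathbb Z_p)$ into the three sets
$$\Omega(\mathbb Z_p),\qquad E_1=V(\mathbb Z_p)\setminus W(\mathbb Z_p),\qquad E_2=W(\mathbb Z_p)\setminus\Omega(\mathbb Z_p).$$
The set $E_j$ reduces modulo $p$ into a fixed subscheme of codimension at least $j$, so its volume is $O(p^{-j})$. We have $|P|_p^{s-\delta}\le1$ on $V(\mathbb Z_p)$, and $|P|_p^{s-\delta}\le p^{-\sigma}$ on $E_1$. The points above $E_1$ and $E_2$ therefore contribute to $J_p$ the amounts
$$O(p^{-1-\sigma})\quad\text{and}\quad O(p^{-2}), \tag{4.3}$$
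respectively.

### 4.2. The case $p\mid m_c$

Let $x\in W(\mathbb Z_p)\cap\Omega(\mathbb Q_p)$. By (M.1), $Y_x$ is the generic fibre of the finite étale $\mathbb Z_p$-scheme $\overline Y_x$, so it is unramified. Since $c$ is ramified at $p$, (2.2) shows that no point of $Y_c(\mathbb Q_p)$ lies above $x$. Only $E_1$ contributes, and
$$J_p=O(p^{-1-\sigma}). \tag{4.4}$$

### 4.3. The case $p\nmid m_c$

Here $c$ extends to a $\Pi$-torsor over $\mathbb Z_p$. Hence $Y_c$ extends to a $G$-equivariant finite étale covering of $\Omega_{\mathbb Z_p}$, which becomes isomorphic to $Y$ over $\mathbb Z_p^{\mathrm{ur}}$. The points above $\Omega(\mathbb Z_p)$ form the set $Y_c(\mathbb Z_p)$. They contribute $p^{-n}|Y_c(\mathbb F_p)|$ to $I_p$.

By Lang's theorem and Hensel's lemma, there is a point $y\in Y_c(\mathbb Z_p)$. By (M.2), its stabilizer $A$ is conjugate to $H^\circ$ over $\mathbb Z_p^{\mathrm{ur}}$. By (M.3), the character group of $A$ over $\mathbb Z_p^{\mathrm{ur}}$ restricts isomorphically onto the character groups of both geometric fibres. The generic fibre has character module $X_c$, by the observation following Theorem 1.1, applied over $\mathbb Q_p$. Thus $X(A_{\mathbb F_p})\cong X_c$ as Frobenius modules. In the same way $X(G_{\mathbb F_p})\cong X(G)$.

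Lang's theorem and (1.1) now give
$$p^{-n}|Y_c(\mathbb F_p)|=\frac{p^{-\dim G}|G(\mathbb F_p)|}{p^{-\dim A}|A(\mathbb F_p)|}=\frac{L_p(1,X_c)}{\lambda_p}\bigl(1+O(p^{-2})\bigr).$$
Together with (4.3), this yields
$$J_p=1+O(p^{-2}+p^{-1-\sigma}). \tag{4.5}$$

The product of the factors (4.5) is bounded independently of $c$. The primes of $\Sigma_1$ that divide $m_c$ change $m_c$ only by a bounded factor. Inserting (4.2), (4.4) and (4.5) into (4.1) proves the lemma. ∎

## 5. Proof of Lemma 2.4

Let $K_0$ be the smallest Galois extension of $\mathbb Q$ that splits $\Pi$ and $X(H^\circ)$. By (M.1) and (M.3), it is unramified outside $\Sigma$. Let $K_c$ be the compositum of $K_0$ and the splitting field of $c$. Then $[K_c:\mathbb Q]\le N[K_0:\mathbb Q]$, and $K_c$ is unramified outside $\Sigma$ and the divisors of $m_c$.

For a field of degree $d$, the exponent of $p$ in the discriminant is less than $d$ if $p>d$, and is always bounded in terms of $d$. So every subfield $E\subset K_c$ satisfies
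$$|D_E|\ll m_c^{[E:\mathbb Q]}. \tag{5.1}$$

(1) Over $K_c$ we have $Y_c\cong Y$, so $X_c$ is a representation of $\Gamma_c=\mathrm{Gal}(K_c/\mathbb Q)$. It is a rational representation, and Artin's induction theorem gives
$$L(z,X_c)^{|\Gamma_c|}=\prod_{E\subset K_c}\zeta_E(z)^{a_E},\qquad a_E\in\mathbb Z .$$
Only finitely many pairs $(\Gamma_c,X_c\otimes\mathbb Q)$ occur up to isomorphism, so the $a_E$ can be taken bounded. Since $X_c$ has no invariants, $\sum_Ea_E=0$. Hence
$$L(1,X_c)^{|\Gamma_c|}=\prod_E\bigl(\mathrm{res}_{z=1}\zeta_E(z)\bigr)^{a_E}.$$
For fields of bounded degree, the Brauer–Siegel theorem states that
$$|D_E|^{-\varepsilon}\ll_\varepsilon\mathrm{res}_{z=1}\zeta_E(z)\ll_\varepsilon|D_E|^\varepsilon .$$
The assertion now follows from (5.1).

(2) As a scheme, $c$ is the spectrum of a product of fields $E_j\subset K_c$, whose degrees $d_j$ have sum $N$. These fields determine $K_c$. Each $K_c$ arises from a bounded number of classes, because $c$ comes from $H^1(\Gamma_c,\Pi)$.

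By Schmidt [15], there are $O(D^{(d+2)/4})$ fields of degree $d$ with absolute discriminant at most $D$. By (5.1), for a fixed partition $(d_j)$ of $N$ the number of possible tuples $(E_j)$ with $m_c\le T$ is
$$\ll\prod_jT^{d_j(d_j+2)/4}\le T^{N(N+2)/4}.$$

(3) The counting argument is the standard one for nilpotent groups; compare Klüners–Wang [4]. A cocycle representing $c$ is determined by its restriction to $\mathrm{Gal}(\overline{\mathbb Q}/K_0)$ and by its values on a fixed set of $[K_0:\mathbb Q]$ coset representatives. The restriction is a homomorphism
$$\mathcal G_m\to\Pi(\overline{\mathbb Q}),$$
where $\mathcal G_m$ is the Galois group of the maximal extension of $K_0$ unramified at the finite places not lying above $\Sigma$ or $m$. It suffices to count these homomorphisms.

The nilpotent group $\Pi(\overline{\mathbb Q})$ is the product of its Sylow subgroups $\Pi_l$. By class field theory, the abelianization of $\mathcal G_m$ has a subgroup of bounded index that is a quotient of the product of the local unit groups above $\Sigma$ and $m$. Each of these unit groups has bounded rank modulo $l$-th powers. Hence, for $l\mid N$,
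$$e_l:=\dim_{\mathbb F_l}\mathrm{Hom}(\mathcal G_m,\mathbb F_l)=O(1+\nu(m)).$$
By the Burnside basis theorem, the maximal pro-$l$ quotient of $\mathcal G_m$ is topologically generated by $e_l$ elements. The number of homomorphisms is therefore at most
$$\prod_{l\mid N}|\Pi_l|^{e_l}\le C^{1+\nu(m)}.$$
This proves the lemma and completes the proof of Theorem 2.2. ∎
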